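\documentclass[11pt,a4paper]{elsarticle}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newdefinition{defn}{Definition}[section]
\newdefinition{rmk}{Remark}[section]
\newdefinition{exmp}{Example}[section]
\newproof{pf}{\bf Proof}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\lc}[1]{\langle #1\rangle}
\newcommand{\Hl}{H^1_{0,\rm loc}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{frontmatter}

\title{Periodic Navier--Stokes flows with arbitrary fluxes in domains with curved and expanding outlets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the Navier--Stokes equations with the no-slip condition in a two- or three-dimensional domain with finitely many outlets to infinity, a time-periodic weak solution is obtained for arbitrary periodic fluxes, with no restriction on their size, on the period or on the viscosity. The walls are only Lipschitz. The outlets may be curved, and may expand with a slope tending to zero; in the plane, the expanding ones are required to have a limiting direction. This is a periodic counterpart of the theorem of Ladyzhenskaya and Solonnikov on steady flows with an unbounded Dirichlet integral. The proof combines a fixed point argument with local bounds derived from a family of self-adjoint solenoidal cut-off operators. For outlets of bounded width we also prove a dissipative estimate in the uniformly local energy norm, previously known in straight strips and cylinders.
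\end{abstract}

\end{frontmatter}

\section{Introduction}

A viscous fluid pumped through a system of infinite pipes has, in general, infinite energy and infinite dissipation. For steady motions this difficulty was overcome long ago, whatever the size of the flux. For pulsating motions, which are the relevant ones in blood flow, the existence theory has relied on smallness conditions or on special geometries.

Our aim is to remove these conditions. Let $\Omega\subset\R^n$, $n=2,3$, consist of a bounded junction and outlets $O_1,\dots,O_J$, $J\ge2$. We consider the problem
\begin{equation}\label{NS}
\begin{gathered}
\partial_tu-\nu\Delta u+u\cdot\nabla u+\nabla p=f,\qquad \dv u=0\quad\text{in }\Omega,\\
u=0\quad\text{on }\partial\Omega,\qquad \Phi_i(u(t))=F_i(t),\quad i=1,\dots,J,
\end{gathered}
\end{equation}
where $\nu>0$ and $\Phi_i(u)$ is the outward flux of $u$ through a cross-section of $O_i$. The data are $T$-periodic in $t$, with $\sum_iF_i=0$, and we look for a $T$-periodic velocity.

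Leray asked for a steady solution which tends to the Poiseuille flow in each straight outlet, and Amick \cite{Amick} found one for small fluxes. Ladyzhenskaya and Solonnikov \cite{LS} replaced the condition at infinity by the natural bound on the growth of the Dirichlet integral, and solved the resulting problem for {\it all} fluxes. Their theorem covers outlets of bounded width and, under geometric conditions, expanding outlets. See \cite{Galdi} for an account, and \cite{GKRS,LiSha} for recent extensions in the plane.

For periodic fluxes, the parallel flow in a straight pipe was constructed by Beir\~ao da Veiga \cite{BdV} and by Galdi and Robertson \cite{GR}. In a domain with straight outlets, \eqref{NS} was solved in \cite{BdV} for small fluxes, and Kobayashi \cite{Kob} made the smallness condition independent of the junction. Small almost periodic fluxes are treated in \cite{BR}. Flows which are periodic both in time and in space, and hence have finite energy in a period cell, are studied in \cite{BY}. For the linear periodic problem in a domain with an outlet, see also \cite{JK}. We are not aware of a periodic version of the large flux theorem of \cite{LS}, even for two straight pipes joined by a reservoir.

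The obstacle is the pressure. In the steady case one tests the equation with a cut-off of the velocity, corrected so as to be solenoidal. The corrected cut-off is not a symmetric operator, so its product with $\partial_tu$ is not a time derivative, and the remainder is not controlled by the local energy. In a straight strip or cylinder, Zelik \cite{Z07,Z08} and Anthony and Zelik \cite{AZ}, who corrected the proof in \cite{Z07}, dealt with the pressure by solving a backward Stokes problem. They obtained dissipative estimates in uniformly local spaces. We borrow from these papers the idea of absorbing the cubic term by a weight whose slope depends on the size of the solution.

Here we construct cut-off operators which are independent of time, preserve incompressibility and the no-slip condition, and are exactly {\it self-adjoint}. They give a weighted energy inequality without pressure in Lipschitz domains. Our main result, Theorem \ref{main}, states that \eqref{NS} has a $T$-periodic weak solution for all $T$-periodic $F_i\in H^1_{\rm loc}(\R)$ with zero sum, and that
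\begin{equation}\label{growth}
\int_0^T\!\!\int_{O_i(s',s'')}|\nabla u|^2\,dx\,dt\le C\Big(1+\int_{s'}^{s''}g_i(s)^{-n}\,ds\Big),\qquad 0\le s'<s''<\infty .
\end{equation}
In this formula $g_i(s)$ is the width of $O_i$ at the position $s$, and $O_i(s',s'')$ is the part of $O_i$ between two sections. We assume that $g_i'(s)\to0$, so all paraboloidal outlets are included, but conical ones are not. In an expanding outlet there is no uniform Poincar\'e inequality, and $\partial_tu$ is much larger than the viscous term away from the wall. This requires a new flux carrier and an a priori estimate that uses periodicity.

Section 2 contains the hypotheses and the construction of the cut-off operators. The existence theorem is proved in Section 3, and is followed by some special cases. In Section 4 we apply the same energy inequality to the initial value problem in pipes of bounded width.

\section{Preliminaries}

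For $i=1,\dots,J$, let $D_i=\{(s,y)\in(0,\infty)\times\R^{n-1}:|y|<g_i(s)\}$. The domain $\Omega$ is subject to the following conditions:

\begin{itemize}
\item[(H1)] $g_i:[0,\infty)\to[1,\infty)$ is Lipschitz, and $\operatorname{ess\,sup}_{s>r}|g_i'(s)|\to0$ as $r\to\infty$;

\item[(H2)] $O_i=\Theta_i(D_i)\subset\Omega$, where $\Theta_i:\overline{D_i}\to\R^n$ is bi-Lipschitz and maps the lateral boundary of $D_i$ into $\partial\Omega$ and the open base into $\Omega$; the sets $\overline{O_i}$ are disjoint, and $\omega_0:=\Omega\setminus\bigcup_i\overline{O_i}$ is a bounded Lipschitz domain;

\item[(H3)] with $g=1$ in $\omega_0$ and $g(\Theta_i(s,y))=g_i(s)$, there are $r_0,M>0$ such that, for each $x\in\Omega$ and in suitable Cartesian coordinates, $\Omega\cap B(x,r_0g(x))$ is the part of this ball above the graph of an $M$-Lipschitz function;

\item[(H4)] if $n=2$ and $g_i$ is unbounded, then $\Theta_i(s,y)=(s,y+m_i(s))$ in suitable Cartesian coordinates, where $m_i$ is Lipschitz and $\operatorname{ess\,sup}_{s>r}|m_i'(s)|\to0$ as $r\to\infty$.
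\end{itemize}

Curved pipes with rough walls and variable, non-circular sections are already obtained with $g_i\equiv1$. We put $O_i(s',s'')=\Theta_i(D_i\cap\{s'<s<s''\})$ and $d(x)=\operatorname{dist}(x,\partial\Omega)$. The constants $C,c>0$ depend only on $\Omega$ in this section; later they may also depend on the data of \eqref{NS}.

Divide $O_i$ into the {\it cells} $O_i(s_{m-1},s_m)$, where $s_0=0$ and $s_m=s_{m-1}+g_i(s_{m-1})$. The size of such a cell is $g_i(s_{m-1})$, and $\omega_0$ is a cell of size $1$. We denote the cells by $\omega_j$ and their sizes by $\ell_j\ge1$. The indices form a tree made of $J$ rays issuing from the root $0$. We write $|j-k|$ for the distance in this tree, $|j|=|j-0|$, $j^-$ for the predecessor of $j\ne0$, and $\omega_j^*$ for the union of $\omega_j$ and its neighbours.

The norm and inner product of $L^2(\Omega)$ are $\|\cdot\|$ and $(\cdot,\cdot)$, and $\|\cdot\|_j$ is the norm of $L^2(\omega_j)$. A {\it weight} is a positive sequence $w=(w_j)$, also regarded as a function which is constant on each cell. Set
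$$\|v\|_w^2=\sum_jw_j\|v\|_j^2,\qquad w_j'=w_j-w_{j^-}.$$
We call $w$ {\it $\eps$-slow} if $|\log(w_j/w_{j^-})|\le\eps$ for all $j\neq0$. For $\eps\le1$ this implies $|w_j'|\le2\eps w_j$. By (H1), $\ell_j/\ell_{j^-}\to1$. Hence, for each $\eps>0$, the sequence $(\ell_j)$ is comparable to an $\eps$-slow weight, and
\begin{equation}\label{slow}
\ell_j\le C_\eps e^{\eps|j-k|}\ell_k .
\end{equation}

Let $\Hl$ be the space of fields which are $H^1$ on bounded parts of $\Omega$ and vanish on $\partial\Omega$. The sets $\ell_j^{-1}\omega_j$, $j\ne0$, are uniformly bi-Lipschitz images of a fixed cylinder. By (H3), the points of $\Omega$ within distance $c\ell_j$ of $\omega_j$ lie in $\overline{\omega_j^*}$. The inequalities of Poincar\'e, Hardy and Gagliardo--Nirenberg therefore give, for $v\in\Hl$,
\begin{equation}\label{ineq}
\begin{gathered}
\|v\|_j\le C\ell_j\|\nabla v\|_j,\qquad \|v/d\|_j\le C\|\nabla v\|_{L^2(\omega_j^*)},\\
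\|v\|_{L^q(\omega_j)}\le C_q\|v\|_j^{1-\theta}\|\nabla v\|_j^{\theta},\qquad\theta=n/2-n/q,
\end{gathered}
\end{equation}
where $2\le q<\infty$, and $q\le6$ if $n=3$.

\begin{lem}\label{geom}
(i) For each $j$ there is a smooth field $X_j$ on $\R^n$ with $|X_j|+\ell_j|\nabla X_j|\le C$, such that $x+\delta X_j(x)+y\in\Omega$ whenever $x\in\omega_j^*$ and $|y|\le\delta\le c\ell_j$.

(ii) For each $k\ne0$ there is a smooth $\zeta_k:\Omega\to[0,1]$ with $\ell_k|\nabla\zeta_k|+\ell_k^2|\nabla^2\zeta_k|\le C$, equal to $1$ on the cells beyond $\omega_k$ in its outlet, and to $0$ on the other cells different from $\omega_k$. There is also a linear operator $B_k:L^2(\Omega)\to H_0^1(\omega_k)$ such that $\dv B_kv=v\cdot\nabla\zeta_k$ whenever $(v,\nabla\zeta_k)=0$. Its $L^2$-adjoint $B_k^*$ takes values in $H^1(\Omega)$, the field $B_k^*v$ vanishes outside $\omega_k$, and
\begin{equation}\label{Bog}
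\|B_kv\|+\|B_k^*v\|+\ell_k\|\nabla B_kv\|+\ell_k\|\nabla B_k^*v\|\le C\|v\|_k .
\end{equation}
\end{lem}

\begin{pf}
(i) Cover $\omega_j^*$ by a bounded number of balls of radius $c\ell_j$ with centres $x_m\in\omega_j^*$, and let $(\phi_m)$ be a subordinate smooth partition of unity at this scale. Let $e_m$ be the vertical unit vector given by (H3) at $x_m$, and set $X_j=(M+2)\sum_m\phi_me_m$. The point $x+\delta X_j(x)+y$ is reached from $x$ by the successive displacements $\phi_m(x)((M+2)\delta e_m+y)$. Each lies in the upward cone of the corresponding graph, so none of them leaves $\Omega$.

(ii) Take such a partition of unity on $\omega_k$. Let $\zeta$ be the piecewise linear function of $s$ which rises from $0$ to $1$ in the middle fifth of the cell, and put $\zeta_k=\sum_m\zeta(x_m)\phi_m$ in $\omega_k$. For small $c$, $\nabla\zeta_k$ vanishes outside the middle third. Keep only the balls which meet the middle third. By (H3), the part of each of them in $\Omega$ is contained in a set $U_m\subset\omega_k$ which is star-shaped with respect to a ball of radius $c'\ell_k$.

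Let $\rho_m$ be translates of one bump function of integral $1$ and width comparable to $\ell_k$, supported in the latter balls. Let $\mathcal B_m$ be the Bogovski\u\i{} integral operator with kernel built on $\rho_m$. It maps $L^2(U_m)$ into $H^1_0(U_m)$, and $\dv\mathcal B_m\psi=\psi-\rho_m\int\psi$. Both $\mathcal B_m$ and its adjoint are pseudodifferential operators of order $-1$, and so are locally bounded from $L^2$ to $H^1$ \cite{CM}. By mollifying a path between the centres of the bumps, taken narrow enough, we find $z_m\in C_c^\infty(\omega_k)$ with $\dv z_m=\rho_m-\rho_1$ and $|z_m|+\ell_k|\nabla z_m|\le C\ell_k^{1-n}$. Define
$$B_kv=\sum_m\Big(\mathcal B_m\psi_m+z_m\int\psi_m\Big),\qquad\psi_m=\phi_m\,v\cdot\nabla\zeta_k .$$
Then $\dv B_kv=v\cdot\nabla\zeta_k-(v,\nabla\zeta_k)\rho_1$ and $B_k^*v=\nabla\zeta_k\sum_m\phi_m\big(\mathcal B_m^*(1_{U_m}v)+(z_m,v)\big)$. Estimate \eqref{Bog} follows by scaling.\qed
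\end{pf}

For a solenoidal field with zero normal trace, the flux is $\Phi_i(u)=(u,\nabla\zeta_k)$, where $\omega_k$ is any cell of $O_i$. Let
$$V=\{v\in H_0^1(\Omega)^n:\dv v=0,\ \Phi_1(v)=\dots=\Phi_J(v)=0\},$$
with the $H^1$ norm. Let $H$ be its closure in $L^2$, and $P$ the orthogonal projection onto $H$.

\begin{defn}\label{weak}
A {\it weak solution} of \eqref{NS} is a field $u$ with the following properties. For each $j$ it is weakly continuous in time with values in $L^2(\omega_j)$, and locally square integrable in time with values in $H^1(\omega_j)$. For almost all $t$, $u(t)\in\Hl$ is solenoidal and has fluxes $F_i(t)$. Finally,
$$\frac d{dt}(u,\varphi)+\nu(\nabla u,\nabla\varphi)+(u\cdot\nabla u,\varphi)=(f,\varphi)$$
in the sense of distributions, for every $\varphi\in V$ with bounded support.
\end{defn}

To a real sequence $w$ we associate the locally finite sums
$$W=w_0+\sum_{k\ne0}w_k'\zeta_k,\qquad B_w=\sum_{k\ne0}w_k'B_k,\qquad L_wv=Wv-B_wv .$$
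We have $L_wv=w_0v$ on $\omega_0$, and $L_wv=w_jv+w_j'((\zeta_j-1)v-B_jv)$ on the other cells. Thus
\begin{equation}\label{Lw}
\|L_wv-w_jv\|_j\le C|w_j'|\,\|v\|_j,\qquad\|\nabla L_wv-w_j\nabla v\|_j\le C|w_j'|\,\|\nabla v\|_j
\end{equation}
for $v\in V$, and the same holds with $Wv$ in place of $L_wv$. If $w$ is bounded, $L_w$ maps $V$ into $V$ and $H$ into $H$. When $w$ is the indicator of $\{j\}$ we write $\Pi_j$ for $L_w$. The field $\Pi_jv$ vanishes outside $\omega_j^*$, and $\sum_j\Pi_jv=v$.

Let $\mathcal A$ be the Stokes operator, that is, the self-adjoint operator in $H$ given by the Dirichlet form on $V$. For $\tau>0$ put
$$R_\tau=(I+\tau\mathcal A)^{-1}P,\qquad Q_\tau=-\tau\frac{d}{d\tau}R_\tau=R_\tau(P-R_\tau).$$
These operators are self-adjoint in $L^2$, and $R_\tau\to R_0:=P$ strongly as $\tau\to0$.

\begin{lem}\label{res}
There is $\alpha\in(0,1/4]$ such that, for all $4\alpha$-slow weights $w$, all $\tau>0$, $h\in L^2$ and $v\in V$,
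\begin{gather*}
\|Ph\|_w+\|R_\tau h\|_w+\sqrt\tau\,\|\nabla R_\tau h\|_w\le C\|h\|_w,\\
\|v-R_\tau v\|_w+\sqrt\tau\,\|\nabla R_\tau v\|_w\le C\sqrt\tau\,\|\nabla v\|_w .
\end{gather*}
\end{lem}

\begin{pf}
Replacing $w$ by $\min(w,m)$ and letting $m\to\infty$, we may assume that $w$ is bounded. Suppose that $z\in V$ satisfies $(z,\varphi)+\tau(\nabla z,\nabla\varphi)=(h,\varphi)+\tau(G,\nabla\varphi)$ for all $\varphi\in V$. Take $\varphi=L_wz$. By \eqref{Lw}, the quantity $Y^2=\|z\|_w^2+\tau\|\nabla z\|_w^2$ satisfies $(1-C\alpha)Y^2\le C(\|h\|_w+\sqrt\tau\|G\|_w)Y$. Fix $\alpha$ with $C\alpha\le1/2$. We apply this to $z=R_\tau h$ with $G=0$, and to $z=v-R_\tau v$ with $h=0$, $G=\nabla v$. For $Ph$, use $(Ph,L_wPh)=(h,L_wPh)$.\qed
\end{pf}

The projection $P$ destroys the no-slip condition. The next lemma shows that half a derivative survives. Its proof adapts Savar\'e's method \cite{Sav} of comparing a minimizer with its inward translates.

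\begin{lem}\label{half}
If $h\in H^1(\Omega)^n$ has bounded support, $w$ is $2\alpha$-slow and $\tau>0$, then
$$\|Ph-R_\tau h\|_w^2+\tau\|\nabla R_\tau h\|_w^2\le C\sqrt\tau\sum_jw_j\big(\ell_j^{-1}\|h\|_j^2+\ell_j\|\nabla h\|_j^2\big).$$
\end{lem}

\begin{pf}
Fix $j$, write $\Pi_j=\chi-B$ as in the definition of $L_w$, and set $z=\Pi_jPh\in H$. For $v\in H$ we have $(Ph,\chi v)=(h,\Pi_jv)+(Ph,Bv)$. Therefore
$$z=P\tilde h,\qquad\tilde h=\chi h-B^*h+(B^*-B)Ph .$$
By \eqref{Bog}, $\|z\|+\|\tilde h\|+\ell_j\|\nabla\tilde h\|\le CY_j$, where
$$Y_j=\sum_{|k-j|\le1}\big(\|h\|_k+\ell_k\|\nabla h\|_k+\|Ph\|_k\big).$$

Let $\delta=\sqrt\tau$, and suppose first that $\delta\le c\ell_j$. For $|y|\le\delta/2$, let $\Psi_y(x)=x+\delta X_j(x)+y$, and define $z^y$ by $z^y\circ\Psi_y=(\det D\Psi_y)^{-1}D\Psi_y\,z$. The extension of $z$ by zero is solenoidal in $\R^n$, hence so is $z^y$. The support of $z^y$ is at distance at least $\delta/2$ from the complement of $\Omega$, so $z^y\in H$. A change of variables gives
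$$\|z^y\|^2\le(1+C\delta/\ell_j)\|z\|^2,\qquad(\tilde h,z^y-z)=\int_{\omega_j^*}\big(D\Psi_y^{\top}\,\tilde h\circ\Psi_y-\tilde h\big)\cdot z .$$
The segment from $x\in\omega_j^*$ to $\Psi_y(x)$ lies in $\Omega$, so the last integral is bounded in absolute value by $C(\delta/\ell_j)Y_j^2$. Since $z^y-z\in H$,
$$\|z^y-z\|^2=\|z^y\|^2-\|z\|^2-2(\tilde h,z^y-z)\le C(\delta/\ell_j)Y_j^2 .$$
Let $\rho$ be a standard mollifier of radius $\delta/2$, and $b_j=\rho*z^0\in V$. As $z^y=z^0(\cdot-y)$, we have $b_j-z=\int\rho(y)(z^y-z)\,dy$ and $\nabla b_j=\int(z^y-z)\otimes\nabla\rho(y)\,dy$. Hence
$$\|\Pi_jPh-b_j\|^2+\tau\|\nabla b_j\|^2\le C\sqrt\tau\,Y_j^2/\ell_j .$$
If $\delta>c\ell_j$, this holds with $b_j=0$.

Each $b_j$ vanishes on the cells $\omega_k$ with $|k-j|>2$. Thus $b=\sum_jb_j\in V$, and
$$\|Ph-b\|_w^2+\tau\|\nabla b\|_w^2\le C\sqrt\tau\sum_jw_jY_j^2/\ell_j.$$
By Lemma \ref{res}, applied to $Ph-b$ and to $b$, the left-hand side controls the quantity to be estimated. On the right, the weight $w_j/\ell_j$ is comparable to a $4\alpha$-slow one, so the same lemma allows us to replace $Ph$ by $h$.\qed
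\end{pf}

Set $\gamma=\alpha/4$ and
$$\lc v_k=\sup_je^{-\gamma|j-k|}\|v\|_j,\qquad\mu_k(v)=\min\Big\{\lc{\nabla v}_k,\ \big(\ell_k^{-1}\lc v_k\lc{\nabla v}_k\big)^{1/2}\Big\}.$$
Bounding the supremum by a sum, we see that
\begin{equation}\label{sum}
\sum_kw_k\lc v_k^2\le C\|v\|_w^2\qquad\text{for every $\gamma$-slow weight }w.
\end{equation}
We can now construct the self-adjoint cut-off operators.

\begin{thm}\label{cut}
Assume (H1)--(H3), and let $w$ be a bounded $\eps$-slow weight with $\eps\le\gamma$. There is a bounded self-adjoint operator $Z_w$ in $H$ which maps $V$ boundedly into $V$ and satisfies, for $v\in V$,
\begin{equation}\label{Z1}
\|Z_wv-wv\|_{1/w}\le C\eps\|v\|_w,\qquad\|\nabla Z_wv-w\nabla v\|_{1/w}\le C\eps\|\nabla v\|_w .
\end{equation}
Moreover, if $U$ is solenoidal in $\Omega$ and $\sup_j\|U\|_{L^4(\omega_j)}<\infty$, then
\begin{equation}\label{Z2}
|(U\cdot\nabla v,Z_wv)|\le C\sum_{k\ne0}|w_k'|\,\mu_k(v)\sum_je^{-\alpha|j-k|}\|U\otimes v\|_j .
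\end{equation}
\end{thm}

\begin{pf}
Fix $k\ne0$. Put $\ell=\ell_k$ and $N=B_k^*-B_k$, so that $N^*=-N$. For $v\in V$ define
\begin{equation}\label{K}
K_kv=\frac12R_{\ell^2}NR_{\ell^2}v+\int_0^{\ell^2}R_\tau NQ_\tau v\,\frac{d\tau}\tau .
\end{equation}
Lemmas \ref{res} and \ref{half} with the weight $e^{2\alpha|j-k|}$, together with \eqref{Bog}, give
\begin{equation}\label{N}
\|Q_\tau Nh\|_j+\sqrt\tau\,\|\nabla R_\tau Nh\|_j\le Ce^{-\alpha|j-k|}(\tau/\ell^2)^{1/4}\|h\|_k,\qquad h\in L^2 .
\end{equation}
Let $y_0$ and $y_1$ be the norms of $v$ and $\nabla v$ with the weight $e^{-2\alpha|j-k|}$. By Lemma \ref{res},
$$\|R_\tau v\|_k\le Cy_0,\qquad\|Q_\tau v\|_k\le C\min\{y_0,\sqrt\tau\,y_1\}.$$
By \eqref{slow} and \eqref{ineq}, $y_1\le C\lc{\nabla v}_k$ and $y_0\le C\min\{\lc v_k,\ell\lc{\nabla v}_k\}$. It follows that the integral in \eqref{K} converges in $V$, and that $E_k:=B_k+K_k$ satisfies
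\begin{equation}\label{E1}
\begin{split}
e^{\alpha|j-k|}\|\nabla E_kv\|_j&\le C\frac{y_0}\ell+\frac C{\sqrt\ell}\int_0^\infty\tau^{-1/4}\min\{y_0,\sqrt\tau\,y_1\}\frac{d\tau}\tau\\
&\le C\frac{y_0}\ell+C\Big(\frac{y_0y_1}\ell\Big)^{1/2}\le C\mu_k(v).
\end{split}
\end{equation}
For $\varphi\in L^2$ we have $\|R_\tau\varphi\|_k\le C\lc\varphi_k$. Thus \eqref{N} gives
$$|(R_\tau NQ_\tau v,\varphi)|=|(v,Q_\tau NR_\tau\varphi)|\le C(\tau/\ell^2)^{1/4}\lc v_k\lc\varphi_k,$$
and consequently
\begin{equation}\label{E2}
|(E_kv,\varphi)|\le C\lc v_k\lc\varphi_k .
\end{equation}

For $v,\varphi\in V$, the skew-symmetry of $N$ and the definition of $Q_\tau$ yield
$$(K_kv,\varphi)-(v,K_k\varphi)=(NR_{\ell^2}v,R_{\ell^2}\varphi)-\int_0^{\ell^2}\frac d{d\tau}(NR_\tau v,R_\tau\varphi)\,d\tau=(Nv,\varphi).$$
On the other hand, $(B_kv,\varphi)-(v,B_k\varphi)=-(Nv,\varphi)$. Hence $\zeta_k-E_k$ is symmetric on $V$ for the $L^2$ product. It maps $V$ into $V$, since both $\zeta_k-B_k$ and $K_k$ do.

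Now set $E_w=\sum_kw_k'E_k$ and
$$Z_w=w_0I+\sum_{k\ne0}w_k'(\zeta_k-E_k)=W-E_w .$$
By \eqref{E2} and \eqref{sum}, $|(E_wv,\varphi)|\le C\eps\|v\|_w\|\varphi\|_w$. By \eqref{E1},
$$w_j^{-1/2}\|\nabla E_wv\|_j\le C\eps\sum_ke^{-\alpha|j-k|/2}w_k^{1/2}\lc{\nabla v}_k,$$
so Schur's test and \eqref{sum} give $\|\nabla E_wv\|_{1/w}\le C\eps\|\nabla v\|_w$. Together with \eqref{Lw} for $Wv$, these bounds prove \eqref{Z1}. Since $w$ is bounded, they also show that the series for $Z_wv$ converges in $V$, and that $Z_w$ is bounded in the norms of $V$ and $H$. Its extension to $H$ is therefore self-adjoint.

Finally, the form $(U\cdot\nabla v,\varphi)$ is continuous and skew-symmetric on $H_0^1\times H^1_0$. Thus
$$(U\cdot\nabla v,Z_wv)=-\frac12\int_\Omega|v|^2\,U\cdot\nabla W+(U\cdot\nabla E_wv,v).$$
On $\omega_k$ we have $|\nabla W|\le C|w_k'|/\ell_k$, and $\|v\|_k/\ell_k\le C\mu_k(v)$. With \eqref{E1}, this gives \eqref{Z2}.\qed
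\end{pf}

\section{Existence of a periodic solution}

The data are assumed to satisfy:
\begin{itemize}
\item[(H5)] $F_i\in H^1_{\rm loc}(\R)$ and $f$ are $T$-periodic, $\sum_iF_i=0$, and $\displaystyle\sup_j\ \ell_j^{n+1}\int_0^T\|f\|_j^2\,dt<\infty$.
\end{itemize}
For outlets of bounded width, the last condition only says that $f$ is uniformly locally square integrable.

We first need a field which carries the flux. The classical one is adequate for bounded widths. In an expanding outlet its product with $F_i'(t)$ is too large, and we shall modify it so that it is close to a potential flow away from the wall.

\begin{lem}\label{carrier}
Assume (H1)--(H4), and let $\eta>0$ and $2\le i\le J$. There is a solenoidal $a\in\Hl$, with flux $1$ in $O_i$, $-1$ in $O_1$ and $0$ in the other outlets, such that, with $C$ depending on $\eta$:
\begin{itemize}
\item[(a)] $\|a\|_j\le C\ell_j^{1-n/2}$, $\|\nabla a\|_j^2\le C\ell_j^{1-n}$, and $\|a\otimes v\|_j\le C\|\nabla v\|_j$ for $v\in\Hl$;
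\item[(b)] $(a,\varphi)=(f_a,\varphi)+(G_a,\nabla\varphi)$ for all $\varphi\in V$ with bounded support, where $\ell_j^2\|f_a\|_j^2+\|G_a\|_j^2\le C\ell_j^{1-n}$;
\item[(c)] $|(v\cdot\nabla a,\varphi)|\le\eta\|\nabla v\|_w\|\nabla\varphi\|_{1/w}$ for all $v,\varphi\in V$ and all $1$-slow weights $w$.
\end{itemize}
\end{lem}

\begin{pf}
We begin with Hopf's construction, in the form used in \cite{SP,LS}. Let $\Gamma\subset\Omega$ be a simple curve which comes from infinity along the axis $\Theta_1(s,0)$, continues along a polygonal arc, and leaves along the axis $\Theta_i(s,0)$. Then $d\ge cg$ on $\Gamma$, and the length of $\Gamma$ in any ball of radius $r$ is at most $Cr$. Let $\mathbf t_\Gamma$ be the vector measure given by integration along $\Gamma$.

We choose $\xi$ with $\curl\xi=\mathbf t_\Gamma$. For $n=3$ it is the Biot--Savart field of $\Gamma$. For $n=2$, where $\curl\xi=(\partial_2\xi,-\partial_1\xi)$, it is the indicator of one side of $\Gamma$. If $c'$ is small, then $|\xi|+g|\nabla\xi|\le Cg^{2-n}$ on the set $\{d\le c'g\}$, which does not meet $\Gamma$.

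For any $\eta'>0$ there is a smooth $\theta$ on $\Omega$, equal to $1$ near $\partial\Omega$ and to $0$ where $d\ge c'g$, such that $|\nabla\theta|\le\eta'/d$ and $g|\nabla\theta|+g^2|\nabla^2\theta|\le C_{\eta'}$. Indeed, compose Hopf's logarithmic cut-off with $\tilde d/\tilde g$, where $\tilde d$ is the regularized distance and $\tilde g$ is the function $W$ associated with the sequence $(\ell_j)$. Put
$$a^0=\mathbf t_\Gamma-\curl\big((1-\theta)\xi\big),$$
that is, $a^0=\nabla\theta\times\xi$ if $n=3$ and $a^0=\xi\curl\theta$ if $n=2$. This field is smooth and solenoidal, and vanishes near $\partial\Omega$. It has the required fluxes, because $(1-\theta)\nabla\zeta_k$ has compact support in $\Omega$. Also $|a^0|\le C\eta'/d$ with $C$ independent of $\eta'$. By Hardy's inequality we may fix $\eta'$ so that
\begin{equation}\label{Hopf}
\int_\Omega|v|\,|\nabla\varphi|\,|a^0|\le\frac\eta2\|\nabla v\|_w\|\nabla\varphi\|_{1/w}.
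\end{equation}
Then $|a^0|+g|\nabla a^0|\le Cg^{1-n}$.

Let $\lambda$ be large, and set $\kappa=\kappa_0(g/\lambda)$, where $\kappa_0$ is smooth, $0\le\kappa_0\le1$, $\kappa_0=0$ on $[0,1]$ and $\kappa_0=1$ on $[2,\infty)$. Thus $\kappa$ vanishes near $\omega_0$ and in the outlets of bounded width. By Lemma \ref{res}, $P$ and $R_\tau$ extend by continuity to the $L^2$ space with weight $e^{-2\alpha|j|}$. Define $z_\tau=R_\tau(\kappa a^0)$ for $\tau\ge0$. If $\tau>0$, then $z_\tau\in\Hl$ is solenoidal and has zero fluxes. Apply Lemmas \ref{res} and \ref{half} to truncations of $\kappa a^0$, with the weight $e^{-2\alpha|\,\cdot\,-j|}$. In view of \eqref{slow}, we obtain
\begin{equation}\label{z}
\begin{gathered}
\|z_\tau\|_j+\sqrt\tau\,\|\nabla z_\tau\|_j\le C\ell_j^{1-n/2},\\
\|z_\tau-z_0\|_j+\sqrt\tau\,\|\nabla z_\tau\|_j\le C\tau^{1/4}\max\{\ell_j,\lambda\}^{(1-n)/2},
\end{gathered}
\end{equation}
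with $C$ independent of $\lambda$. We take
$$a=a^0-z_1 .$$
The first two bounds in (a) are clear. Property (b) holds with $f_a=(1-\kappa)a^0$, which vanishes where $g\ge2\lambda$, and $G_a=\nabla z_1$.

Next we claim that, uniformly in $\lambda$,
\begin{equation}\label{L3}
\|z_1\|_{L^3(\omega_j)}\le C\ell_j^{n/3-1}.
\end{equation}
For $n=3$ this follows at once from \eqref{ineq} and \eqref{z}. For $n=2$, the same estimates give $\|z_\tau-z_{4\tau}\|_{L^3(\omega_j)}\le C\tau^{1/12}\ell_j^{-1/2}$ and $\|z_\tau\|_{L^3(\omega_j)}\le C\tau^{-1/6}$. Sum the first over $\tau=1,4,16,\dots$ below $\ell_j^2$, and use the second for the next power of $4$. This proves \eqref{L3}. The field $a^0$ satisfies the same bound, and $\|v\|_{L^6(\omega_j)}\le C\ell_j^{1-n/3}\|\nabla v\|_j$. Hence (a) holds.

It remains to obtain (c) for large $\lambda$; the constants below do not depend on $\lambda$. If $n=3$, then
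$$\int_{\omega_j}|v|\,|\nabla z_1|\,|\varphi|\le\|\nabla z_1\|_j\|v\|_{L^4(\omega_j)}\|\varphi\|_{L^4(\omega_j)}\le C\lambda^{-1/2}\|\nabla v\|_j\|\nabla\varphi\|_j,$$
and (c) follows from \eqref{Hopf} after an integration by parts.

Let $n=2$. By (H4), an outlet of unbounded width has the form $\{s>0,\ |y-m(s)|<g(s)\}$. If $\Phi$ is the flux of $a^0$ in it, then $a^0=\curl\psi$ there, with $\psi$ bounded and $\psi=\pm\Phi/2$ on the walls $y=m\pm g$. Let $\psi_0=\Phi\,(y-m)/(2g)$, and write
$$\kappa a^0=b+q+r_1,\qquad b=\curl\big(\kappa(\psi-\psi_0)\big),\qquad q=\Big(\frac{\kappa\Phi}{2g},0\Big).$$
We do this in each such outlet, and set $b=q=r_1=0$ elsewhere. Direct differentiation gives
$$|r_1|+g|\nabla q|\le Co_\lambda/g,$$
where $o_\lambda$ is the essential supremum of $|g'|+|m'|$ on $\{g\ge\lambda\}$. By (H1) and (H4), $o_\lambda\to0$ as $\lambda\to\infty$.

The stream function of $b$ vanishes on the boundary of the outlet, so its truncations produce elements of $H$. Thus $Pb=b$. The truncations of $q$ at a value of $s$ are orthogonal to $V$, whose elements have zero flux. Thus $Pq=0$. Therefore $z_0=b+Pr_1$, and
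$$a=(1-\kappa)a^0+q+r,\qquad r=\kappa a^0-q-z_1=(z_0-z_1)+r_1-Pr_1 .$$
The first expression for $r$ and \eqref{L3} give $\|r\|_{L^3(\omega_j)}\le C\ell_j^{-1/3}$. The second gives $\|r\|_j\le C(\lambda^{-1/2}+o_\lambda)$. By interpolation,
$$\|r\|_{L^{5/2}(\omega_j)}\le C(\lambda^{-1/2}+o_\lambda)^{2/5}\ell_j^{-1/5}.$$
Since $\|v\|_{L^{10}(\omega_j)}\le C\ell_j^{1/5}\|\nabla v\|_j$, we get
$$\int_{\omega_j}\big(|v|\,|\nabla q|\,|\varphi|+|v|\,|\nabla\varphi|\,|r|\big)\le C(\lambda^{-1/2}+o_\lambda)^{2/5}\|\nabla v\|_j\|\nabla\varphi\|_j .$$
Now (c) follows from \eqref{Hopf} and the identity $(v\cdot\nabla a,\varphi)=(v\cdot\nabla q,\varphi)-(v\cdot\nabla\varphi,(1-\kappa)a^0+r)$.\qed
\end{pf}

\begin{thm}\label{main}
Let $n\in\{2,3\}$ and $\nu,T>0$, and assume (H1)--(H5). Then \eqref{NS} has a $T$-periodic weak solution $u$. It satisfies \eqref{growth}, and
\begin{equation}\label{local}
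\sup_j\Big(\ell_j^{-2}\sup_t\|u(t)\|_j^2+\int_0^T\|\nabla u\|_j^2\,dt\Big)<\infty .
\end{equation}
\end{thm}

\begin{pf}
We proceed in five steps.

\smallskip
(i) {\it An approximate problem.} Let $a_2,\dots,a_J$ be given by Lemma \ref{carrier}, with $\eta\max_t\sum_i|F_i(t)|\le\nu/8$. The field $A=\sum_{i\ge2}F_i(t)a_i$ has fluxes $F_1,\dots,F_J$, and
\begin{equation}\label{HA}
|(v\cdot\nabla A,\varphi)|\le\frac\nu8\|\nabla v\|_w\|\nabla\varphi\|_{1/w}.
\end{equation}
Put
$$f_1=f-\sum_{i\ge2}F_i'f_{a_i},\qquad G_1=A\otimes A-\nu\nabla A-\sum_{i\ge2}F_i'G_{a_i}.$$
By (H5) and Lemma \ref{carrier}(a),(b),
\begin{equation}\label{S}
S_j:=\ell_j^2\|f_1\|_j^2+\|G_1\|_j^2\quad\text{satisfies}\quad\int_0^TS_j\,dt\le C\ell_j^{1-n}\le C\ell_j^{-1}.
\end{equation}

For small $\sigma>0$, let $M_\sigma v$ be the mollification at scale $\sigma$ of the extension of $v$ by zero. Let $1_\sigma$ be the indicator of the cells with $|j|\le1/\sigma$. We seek $v$ such that, for all $\varphi\in V$,
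\begin{equation}\label{app}
\begin{split}
\frac d{dt}(v,\varphi)&+\sigma(v,\varphi)+\nu(\nabla v,\nabla\varphi)+\big((M_\sigma v+A)\cdot\nabla v,\varphi\big)\\
&+(v\cdot\nabla A,\varphi)=(1_\sigma f_1,\varphi)+(1_\sigma G_1,\nabla\varphi).
\end{split}
\end{equation}
This is a finite energy problem, to which the classical argument of \cite{Yud,Prouse} applies. By \eqref{HA} with $w=1$, its Galerkin approximations satisfy
$$\frac d{dt}\|v\|^2+2\sigma\|v\|^2+\nu\|\nabla v\|^2\le C\sum_{|j|\le1/\sigma}S_j .$$
Their period maps thus leave invariant a ball whose radius does not depend on the dimension. Brouwer's theorem gives periodic Galerkin solutions, bounded in $L^\infty(0,T;H)\cap L^2(0,T;V)$. Their coefficients are equicontinuous, so a subsequence converges weakly in $H$, uniformly in $t$. By the $H^1$ bound it converges strongly in $L^2((0,T)\times\omega_j)$ for each $j$. The limit $v=v_\sigma$ is a $T$-periodic solution of \eqref{app}. Since $M_\sigma v$ is bounded, $\partial_tv\in L^2(0,T;V')$, and so $v\in C(\R;H)$. In what follows, the constants are independent of $\sigma$.

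\smallskip
(ii) {\it The weighted energy inequality.} We claim that there is $\eps_0\in(0,\gamma]$ such that, for every bounded $\eps_0$-slow weight,
\begin{equation}\label{equiv}
\tfrac12\|v\|_w^2\le(v,Z_wv)\le2\|v\|_w^2
\end{equation}
and
\begin{equation}\label{energy}
\frac d{dt}(v,Z_wv)+\nu\|\nabla v\|_w^2\le C\sum_{k\ne0}|w_k'|\,\lc v_k\lc{\nabla v}_k^2+C\sum_jw_jS_j .
\end{equation}

For small $\eps_0$, \eqref{Z1} gives \eqref{equiv}, as well as
$$\|\nabla Z_wv\|_{1/w}\le2\|\nabla v\|_w,\qquad(\nabla v,\nabla Z_wv)\ge(1-C\eps_0)\|\nabla v\|_w^2.$$
Test \eqref{app} with $2Z_wv$. As $Z_w$ is self-adjoint in $H$ and bounded in $V$, the first term is $\frac d{dt}(v,Z_wv)$. The term with the factor $\sigma$ is nonnegative. By \eqref{HA}, the term with $\nabla A$ is at most $\frac\nu2\|\nabla v\|_w^2$ in absolute value. The right-hand side is at most $\frac\nu4\|\nabla v\|_w^2+C\sum_jw_jS_j$. By \eqref{Z2}, Lemma \ref{carrier}(a) and \eqref{sum},
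$$|(A\cdot\nabla v,Z_wv)|\le C\eps_0\sum_kw_k\lc{\nabla v}_k^2\le C\eps_0\|\nabla v\|_w^2 .$$
In both dimensions, \eqref{ineq} implies $\|v\|_{L^4(\omega_j)}^2\le C\ell_j^{1/2}\|v\|_j^{1/2}\|\nabla v\|_j^{3/2}$. Hence
$$\|M_\sigma v\otimes v\|_j\le\|v\|_{L^4(\omega_j^*)}^2\le Ce^{3\gamma|j-k|}\ell_k^{1/2}\lc v_k^{1/2}\lc{\nabla v}_k^{3/2}.$$
Insert this in \eqref{Z2}, and use $3\gamma<\alpha$ and the second entry in the definition of $\mu_k$. The result is the cubic term in \eqref{energy}. The claim follows for $\eps_0$ small.

\smallskip
(iii) {\it The dissipation.} Set
$$e_j=\max_t\|v(t)\|_j,\qquad\Lambda=1+\sup_je_j/\ell_j .$$
The sequence $(e_j)$ is bounded, so $\Lambda$ is finite, and $\lc v_k\le C\Lambda\ell_k$ by \eqref{slow}. Let $I$ be either $\{0\}$ or a finite segment of one of the rays. Give the edge from $k^-$ to $k$ the length $1/\ell_k$, and let $d_j$ be the resulting distance from $j$ to $I$. We take
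$$w_j=\exp(-\eps_1d_j/\Lambda),\qquad0<\eps_1\le\eps_0 .$$
Then $|w_k'|\le2\eps_1w_k/(\Lambda\ell_k)$. By \eqref{sum}, the cubic term in \eqref{energy} is at most $C\eps_1\|\nabla v\|_w^2$. Fix $\eps_1$, independently of $\Lambda$ and $I$, so that $C\eps_1\le\nu/2$.

The complement of $I$ is the union of at most $J+1$ paths, along which $d_j$ increases in steps comparable to $1/\ell_j$. Comparison with $\int_0^\infty e^{-\eps_1x/\Lambda}dx$ gives $\sum_{j\notin I}w_j/\ell_j\le C\Lambda$. Integrating \eqref{energy} over a period and using \eqref{S}, we obtain
\begin{equation}\label{diss}
\int_0^T\sum_je^{-\eps_1d_j/\Lambda}\|\nabla v\|_j^2\,dt\le C\Big(\Lambda+\sum_{j\in I}\ell_j^{1-n}\Big).
\end{equation}

\smallskip
(iv) {\it A bound for $\Lambda$.} Let $\beta\in(0,\eps_0]$, to be chosen below. We may suppose that $\Lambda\ge2\eps_1/\beta$. In this step only the constants $C_\beta$ depend on $\beta$. Fix $k$, and apply \eqref{diss} with $I=\{k\}$. Since $d_j\le|j-k|$, it follows with the help of \eqref{sum} that
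\begin{equation}\label{diss2}
\int_0^T\sum_je^{-\beta|j-k|/2}\lc{\nabla v}_j^2\,dt\le C\Lambda .
\end{equation}

Now use \eqref{energy} with $w_j=e^{-\beta|j-k|}$, and put $\bar e_k=\sup_je^{-\beta|j-k|/2}e_j<\infty$. As $\beta\le\gamma$, we have $e^{-\beta|j-k|/2}\lc v_j\le\bar e_k$. By \eqref{diss2}, the integral over a period of the right-hand side of \eqref{energy} is at most $C\beta\Lambda\bar e_k+C_\beta$. By \eqref{slow}, \eqref{ineq} and \eqref{diss2}, the mean value of $(v,Z_wv)$ is at most $C_\beta\Lambda\ell_k^2$. The maximum of a periodic function does not exceed its mean plus the integral of the positive part of its derivative. Therefore
$$e_k^2\le C_\beta\Lambda\ell_k^2+C_1\beta\Lambda\bar e_k,\qquad\text{and so}\qquad e_k\le C_\beta\Lambda^{1/2}\ell_k+\tfrac12C_1\beta\Lambda+\tfrac12\bar e_k .$$
Multiply the last inequality by $e^{-\beta|k-j|/2}$ and take the supremum over $k$. By \eqref{slow} and the triangle inequality,
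$$\bar e_j\le C_\beta\Lambda^{1/2}\ell_j+\tfrac12C_1\beta\Lambda+\tfrac12\bar e_j .$$
Since $e_j\le\bar e_j$ and $\ell_j\ge1$, we conclude that $\Lambda\le1+C_\beta\Lambda^{1/2}+C_1\beta\Lambda$. Choosing $\beta$ with $C_1\beta\le1/2$, we get $\Lambda\le C$. Hence
\begin{equation}\label{unif}
\max_t\|v_\sigma(t)\|_j\le C\ell_j,\qquad\int_0^T\sum_{j\in I}\|\nabla v_\sigma\|_j^2\,dt\le C\Big(1+\sum_{j\in I}\ell_j^{1-n}\Big).
\end{equation}

\smallskip
(v) {\it The limit $\sigma\to0$.} Let $\varphi\in V$ have bounded support. By \eqref{app} and \eqref{unif}, $\frac d{dt}(v_\sigma,\varphi)$ is bounded in $L^{4/3}(0,T)$, so the functions $(v_\sigma,\varphi)$ are equicontinuous. For an arbitrary $\psi\in L^2(\omega_k)$, write
$$(v_\sigma,\psi)=\sum_j(v_\sigma,\Pi_jP\psi).$$
By Lemma \ref{res}, $\|\Pi_jP\psi\|\le Ce^{-2\alpha|j-k|}\|\psi\|$, so the series converges uniformly in $t$ and $\sigma$. Each $\Pi_jP\psi$ is an $L^2$-limit of fields $\Pi_j\varphi$ with $\varphi\in V$, and these vanish outside $\omega_j^*$. Thus the functions $(v_\sigma,\psi)$ are equicontinuous as well.

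Along a subsequence, and for every $k$, we therefore have $v_\sigma(t)\to v(t)$ weakly in $L^2(\omega_k)$, uniformly in $t$. By \eqref{unif} the convergence is also weak in $L^2(0,T;H^1(\omega_k))$, and hence strong in $L^2((0,T)\times\omega_k)$. The strong convergence carries over to $M_\sigma v_\sigma$. We can thus pass to the limit in \eqref{app} for $\varphi$ with bounded support. By Lemma \ref{carrier}(b), $u=A+v$ is a $T$-periodic weak solution of \eqref{NS}.

Estimate \eqref{local} follows from \eqref{unif} and Lemma \ref{carrier}(a). So does \eqref{growth}: if $I$ is the set of cells meeting $O_i(s',s'')$, then $\sum_{j\in I}\ell_j^{1-n}\le C\big(1+\int_{s'}^{s''}g_i^{-n}\,ds\big)$.\qed
\end{pf}

For bounded widths, (H4) is void and the result takes the following form.

\begin{cor}\label{bounded}
Assume (H1)--(H3), with all $g_i$ bounded. Let $F_i\in H^1_{\rm loc}(\R)$ be $T$-periodic with zero sum, and let $f$ be $T$-periodic and uniformly locally square integrable. Then \eqref{NS} has a $T$-periodic weak solution with
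$$\sup_{x_0\in\Omega}\Big(\sup_t\int_{\Omega\cap B(x_0,1)}|u|^2\,dx+\int_0^T\!\!\int_{\Omega\cap B(x_0,1)}|\nabla u|^2\,dx\,dt\Big)<\infty .$$
\end{cor}

\begin{rmk}
In this case $F_i(t)^2=(u,\nabla\zeta_k)^2\le C\|\nabla u\|_k^2$ for each cell of $O_i$. The linear growth in \eqref{growth} is therefore optimal unless $F_i\equiv0$. Corollary \ref{bounded} needs neither the smallness conditions and straight outlets of \cite{BdV,Kob} nor the spatial periodicity of \cite{BY}.
\end{rmk}

\begin{exmp}
Consider a Lipschitz junction of straight outlets pointing in different directions, with $g_i(s)=(1+s)^{\theta_i}$ and $0\le\theta_i<1$, and let $f=0$. Conditions (H1)--(H4) hold, so a periodic flow exists for any periodic fluxes as in (H5). Its dissipation over one period in $O_i(0,R)$ is $O(R^{1-n\theta_i})$ if $\theta_i<1/n$, is $O(\log R)$ if $\theta_i=1/n$, and is bounded if $\theta_i>1/n$. The bound in each outlet holds whatever the exponents of the others.
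\end{exmp}

\begin{rmk}
As in the steady theory for large fluxes, we do not assert uniqueness, nor convergence to the parallel flow in a straight outlet. For steady flows the exponent in \eqref{growth} can be taken to be $n+1$ \cite{LS,LiSha}. The exponent $n$ is the one expected of an oscillating core of speed $g^{1-n}$ with a wall layer of fixed thickness, but we have not proved that it is optimal in expanding outlets. Conical outlets are excluded because \eqref{slow} fails for them.
\end{rmk}

\section{An application to pipes of bounded width}

The derivation of \eqref{energy} did not use the periodicity of $v$. When the widths are bounded, this inequality also shows that flows with arbitrarily large, non-decaying initial data enter a fixed bounded set. For straight strips and cylinders, estimates of this type are proved in \cite{Z07,Z08,AZ}.

Write $\|u\|_b=\sup_j\|u\|_j$. We call $u_0$ {\it admissible} if $\|u_0\|_b<\infty$, its extension by zero is solenoidal in $\R^n$, and $\Phi_i(u_0)=F_i(0)$ for all $i$.

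\begin{thm}\label{absorb}
Assume (H1)--(H3) and (H5), with all $g_i$ bounded. There is a constant $C_*$ such that, for every admissible $u_0$, problem \eqref{NS} has a weak solution on $[0,\infty)$ with $u(0)=u_0$, $\sup_t\|u(t)\|_b\le C_*(1+\|u_0\|_b^2)$, and
$$\|u(t)\|_b^2+\sup_j\int_t^{t+1}\|\nabla u\|_j^2\,dt'\le C_*\qquad\text{for }t\ge C_*\log(2+\|u_0\|_b).$$
\end{thm}

\begin{pf}
Let $v_0=u_0-A(0)$. Each $\Pi_jv_0$ is solenoidal in $\R^n$. It belongs to $H$, being the weak limit as $\delta\to0$ of the fields obtained by pushing it inwards as in Lemma \ref{half}. The Galerkin method gives a solution $v\in C([0,\infty);H)$ of \eqref{app} with $v(0)=\sum_{|j|\le1/\sigma}\Pi_jv_0$, and this solution satisfies \eqref{energy}.

For $0<\beta\le\eps_0$ define
$$Y_\beta(t)=\sup_k\sum_je^{-\beta|j-k|}\|v(t)\|_j^2 .$$
This function is continuous in $t$ and nonincreasing in $\beta$, and $\|v\|_b^2\le Y_\beta\le C\|v\|_b^2/\beta$. By \eqref{sum}, there is $c_0>0$ such that, for $w_j=e^{-\beta|j-k|}$, the cubic term in \eqref{energy} is at most $\frac\nu2\|\nabla v\|_w^2$ whenever $\beta\|v\|_b\le c_0$. Suppose that this condition holds on $[t_0,t]$. Since the $\ell_j$ are bounded, Poincar\'e's inequality, \eqref{S} and \eqref{equiv} give
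\begin{equation}\label{Y}
Y_\beta(t)\le4e^{-c_1(t-t_0)}Y_\beta(t_0)+C_2/\beta,
\end{equation}
with $c_1,C_2>0$ independent of $\beta$, $\sigma$ and $u_0$.

Let $\beta_0=\min\{\eps_0,c_0^2/(128C_2)\}$, and assume that
\begin{equation}\label{ind}
\beta\le\beta_0,\qquad\beta^2Y_\beta(t_0)\le c_0^2/16 .
\end{equation}
As long as \eqref{Y} holds, it gives $\beta^2Y_\beta(t)\le c_0^2/2$. By continuity, \eqref{Y} holds for all $t\ge t_0$. At the time $t_1=t_0+c_1^{-1}\log32$ we have $\beta^2Y_\beta(t_1)\le c_0^2/64$. Thus \eqref{ind} holds with $(2\beta,t_1)$ in place of $(\beta,t_0)$, provided that $2\beta\le\beta_0$.

At $t_0=0$, \eqref{ind} is satisfied with $\beta=2^{-m}\beta_0$ for some integer $m\ge0$ with $2^m\le C(1+\|u_0\|_b^2)$. This gives $\|v(t)\|_b\le2^mc_0/\beta_0$ for all $t\ge0$. After $m$ doublings we obtain $Y_{\beta_0}(t)\le c_0^2/\beta_0^2$ for $t\ge mc_1^{-1}\log32$. Integration of \eqref{energy} over $(t,t+1)$ gives the corresponding bounds for the gradient. All these estimates are uniform in $\sigma$, and we pass to the limit on bounded time intervals as in step (v) of the proof of Theorem \ref{main}.\qed
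\end{pf}

\begin{rmk}
Theorem \ref{absorb} concerns the solutions constructed in its proof. We make no claim about other weak solutions with the same initial value.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{Amick} C.J. Amick, Steady solutions of the Navier--Stokes equations in unbounded channels and pipes, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 4 (1977), 473--513.

\bibitem{AZ} P. Anthony, S. Zelik, Infinite-energy solutions for the Navier--Stokes equations in a strip revisited, Commun. Pure Appl. Anal. 13 (2014), 1361--1393.

\bibitem{BdV} H. Beir\~ao da Veiga, Time periodic solutions of the Navier--Stokes equations in unbounded cylindrical domains -- Leray's problem for periodic flows, Arch. Ration. Mech. Anal. 178 (2005), 301--325.

\bibitem{BY} H. Beir\~ao da Veiga, J. Yang, Double periodic viscous flows in infinite space-periodic pipes, arXiv:2103.05913 (2021).

\bibitem{BR} L.C. Berselli, M. Romito, On Leray's problem for almost periodic flows, J. Math. Sci. Univ. Tokyo 19 (2012), 69--130.

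\bibitem{CM} M. Costabel, A. McIntosh, On Bogovski\u\i{} and regularized Poincar\'e integral operators for de Rham complexes on Lipschitz domains, Math. Z. 265 (2010), 297--320.

\bibitem{Galdi} G.P. Galdi, An Introduction to the Mathematical Theory of the Navier--Stokes Equations: Steady-State Problems, 2nd ed., Springer, New York, 2011.

\bibitem{GR} G.P. Galdi, A.M. Robertson, The relation between flow rate and axial pressure gradient for time-periodic Poiseuille flow in a pipe, J. Math. Fluid Mech. 7 (2005), S215--S223.

\bibitem{GKRS} F. Gazzola, M.V. Korobkov, X. Ren, G. Sperone, The steady Navier--Stokes equations in a system of unbounded channels with sources and sinks, arXiv:2505.14642 (2025).

\bibitem{JK} R. Juodagalvyt\.e, K. Kaulakyt\.e, Time periodic boundary value Stokes problem in a domain with an outlet to infinity, Nonlinear Anal. Model. Control 23 (2018), 866--888.

\bibitem{Kob} T. Kobayashi, Time periodic solutions of the Navier--Stokes equations with the time periodic Poiseuille flow in two and three dimensional perturbed channels, Tohoku Math. J. (2) 66 (2014), 119--135.

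\bibitem{LS} O.A. Ladyzhenskaya, V.A. Solonnikov, Determination of solutions of boundary value problems for stationary Stokes and Navier--Stokes equations having an unbounded Dirichlet integral, Zap. Nauchn. Sem. LOMI 96 (1980), 117--160; English transl., J. Soviet Math. 21 (1983), 728--761.

\bibitem{LiSha} H. Li, K. Sha, On the asymptotic behavior of solutions to the steady Navier--Stokes system in two-dimensional channels, arXiv:2404.02917 (2024).

\bibitem{Prouse} G. Prouse, Soluzioni periodiche dell'equazione di Navier--Stokes, Atti Accad. Naz. Lincei Rend. Cl. Sci. Fis. Mat. Natur. (8) 35 (1963), 443--447.

\bibitem{Sav} G. Savar\'e, Regularity results for elliptic equations in Lipschitz domains, J. Funct. Anal. 152 (1998), 176--201.

\bibitem{SP} V.A. Solonnikov, K. Pileckas, Certain spaces of solenoidal vectors and the solvability of the boundary value problem for the Navier--Stokes system in domains with noncompact boundaries, Zap. Nauchn. Sem. LOMI 73 (1977), 136--151.

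\bibitem{Yud} V.I. Yudovich, Periodic motions of a viscous incompressible fluid, Soviet Math. Dokl. 1 (1960), 168--172.

\bibitem{Z07} S. Zelik, Spatially nondecaying solutions of the 2D Navier--Stokes equation in a strip, Glasg. Math. J. 49 (2007), 525--588.

\bibitem{Z08} S. Zelik, Weak spatially nondecaying solutions of 3D Navier--Stokes equations in cylindrical domains, in: Instability in Models Connected with Fluid Flows II, Int. Math. Ser. 7, Springer, New York, 2008, 255--327.

\end{thebibliography}
\end{document}
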